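\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof that the exceptional homogeneous compact geometries of type $\mathsf{C}_3$ are simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Schillewaert and Struyve that the two exceptional homogeneous compact geometries of type $\mathsf{C}_3$ are simply connected. One computation in $\SU(3)$ settles both cases. We also give a uniform derivation of the full automorphism groups.
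\end{abstract}

\section{Introduction}

A geometry of type $\mathsf{C}_3$, in the sense of Tits~\cite{Tit81}, looks locally like a polar space of rank three, but need not be covered by one. Among the finite thick flag-transitive examples the only non-building is Neumaier's geometry~\cite{Neu84}, by work of Aschbacher~\cite{Asc84} and Yoshiara~\cite{Yos96}.

For compact geometries with connected panels and a compact flag-transitive group, Kramer and Lytchak~\cite{KL14,KL19} found that exactly two are not covered by a building. These exceptional geometries come from polar actions of $\SU(3)\times\SU(3)$ and $\SO(3)\times\mathsf{G}_2$ on the Cayley plane, see~\cite{PT99} and~\cite{GK16}.

Schillewaert and Struyve~\cite{SS17} described both geometries by means of composition algebras, computed their automorphism groups, and proved them simply connected, which settled a question in Problem~5 of~\cite{KL14}. Their proof bounds the lengths of combinatorial homotopies, uses these bounds to put a compact topology on the universal cover, and then applies the classification to that cover. Pasini~\cite{Pas19} later gave a combinatorial proof, which avoids the classification and builds on the analysis of closed paths in~\cite{SS17}.

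In this paper we compute the fundamental group directly. The argument takes little more than a page. It involves no covering space, no topology on the geometry and no theory of buildings or of general $\mathsf{C}_3$ geometries. The classification is needed only to identify the two algebraic models with the exceptional geometries.

We take from~\cite{SS17} the models, and with them the material of Sections~\ref{sec:comp} and~\ref{sec:models}, for which we include proofs. Three further ideas come from~\cite[Section~6.5]{SS17}: to consider closed paths formed by two lines through two orthogonal points, to multiply such paths, and to deform them with the help of a diagonal element of $\SU(3)$. There the deformation serves, in the complex case, to obtain new contractible paths from a given one. The step added here is Lemma~\ref{lem:kappa}, which leads to a contractible path outright, in the real and the complex case at once.

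Sections~\ref{sec:comp} and~\ref{sec:geom} fix notation, and Section~\ref{sec:models} recalls the models. The automorphism groups are determined in Section~\ref{sec:auto}. Simple connectedness is proved in Section~\ref{sec:simple}, which can be read directly after Section~\ref{sec:constr}.

\section{Composition algebras}\label{sec:comp}

Let $1,e_1,e_2,e_3=e_1e_2$ be the standard basis of the quaternions $\HH$. Write the octonions as $\OO=\HH\oplus\HH i$, where $i$ is a unit orthogonal to $\HH$, and put $\C=\R+\R i$. It will matter that this copy of $\C$ is \emph{not} contained in $\HH$. Throughout, $(k,\A,\B)$ is one of
\[
(\R,\HH,\HH),\qquad (\R,\HH,\OO),\qquad (\C,\OO,\OO).
\]

We regard $\A$ and $\B$ as right vector spaces over $k$, with the inner product $(x|y)$ given by the orthogonal projection of $\bar xy$ onto $k$. Spans $\<\,\cdot\,\>$, dimensions and orthogonality are over $k$ unless we say otherwise. Let $A$ and $B$ be the orthogonal complements of $k$ in $\A$ and $\B$. In each case $e_1,e_2,e_3$ is an orthonormal basis of $A$, and $\dim B\geq 3$. So in either space any two vectors are orthogonal to a common unit vector.

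An \emph{embedding} is an injective, $k$-linear and multiplicative map $\A\to\B$. Embeddings fix $k$ pointwise and preserve the inner product. We use the following classical facts, see~\cite[Section~11]{CPP} and~\cite[Section~4.1]{Bae02}.
\begin{itemize}
\item $\Aut_\R\HH=\SO(3)$, acting in the standard way on $e_1\R\oplus e_2\R\oplus e_3\R$.
\item $\Aut_\C\OO=\SU(3)$, acting in the standard way on $W:=e_1\C\oplus e_2\C\oplus e_3\C$.
\item $\Aut_\R\OO=\mathsf{G}_2$ is transitive on the $\R$-orthonormal pairs of imaginary octonions.
\end{itemize}
In particular, $\Aut_k\A$ and $\Aut_k\B$ are always transitive on the orthonormal pairs of $A$ and of $B$, respectively.

\begin{prop}\label{prop:extend}
Let $U\subseteq A$ be a subspace with $\dim U\leq 2$. Every linear isometry of $U$ into $B$ extends to an embedding, which is unique if $\dim U=2$.
\end{prop}
\begin{proof}
By extending the isometry we may assume $\dim U=2$. By transitivity on orthonormal pairs we may then assume that it is the identity on $\<e_1,e_2\>$. The inclusion $\A\subseteq\B$ extends this map, and is the only extension because $k$, $e_1$ and $e_2$ generate $\A$.
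\end{proof}

\section{Geometries}\label{sec:geom}

\subsection{Geometries of type $\mathsf{C}_3$}

Consider a graph whose vertices are divided into \emph{points}, \emph{lines} and \emph{planes}, with no edges between vertices of the same type. Adjacent vertices are called \emph{incident}. A \emph{flag} is a set of pairwise incident vertices, and a \emph{chamber} is a flag of size three. The \emph{residue} of a vertex is the graph induced on its neighbours, and a \emph{panel} is the set of vertices completing a given edge to a chamber. Automorphisms preserve types.

Such a graph is a \emph{geometry of type $\mathsf{C}_3$} if it is connected, each panel has at least three elements, and the residues of points, lines and planes are generalized quadrangles, complete bipartite graphs and projective planes, respectively. It is \emph{compact} if the vertices of each type form a compact Hausdorff space and incidence is a closed relation.

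\subsection{Coverings and edge paths}

A \emph{covering} of geometries of type $\mathsf{C}_3$ is a type-preserving surjection which induces isomorphisms on the residues of vertices. A geometry $\Gamma$ is \emph{simply connected} if every covering of it is an isomorphism. Equivalently, the simplicial complex of its flags has trivial fundamental group, see~\cite[Ch.~12]{Pas94}.

This group can be described by \emph{edge paths}, that is, finite sequences of consecutively incident vertices. \emph{Homotopy}, written $\sim$, is the equivalence relation generated by two moves on subpaths: replacing $(u,v,u)$ by $(u)$, and replacing $(u,w,v)$ by $(u,v)$ when $\{u,v,w\}$ is a chamber. The classes of closed paths at a vertex $p$ form the group $\pi_1(\Gamma,p)$, and the paths in the trivial class are \emph{contractible}. The moves show that a path $(u,w,v)$ is homotopic to every path from $u$ to $v$ in the residue of $w$.

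\section{Geometries from composition algebras}\label{sec:models}

\subsection{Construction of $\Gamma$}\label{sec:constr}

The geometry $\Gamma=\Gamma(k,\A,\B)$ of~\cite{SS17} has the following vertices.
\begin{itemize}
\item A point is a one-dimensional subspace of $A$.
\item A line $[a,b]$ is a pair of unit vectors $a\in A$, $b\in B$, where $[a\lambda,b\lambda]=[a,b]$ for $\lambda\in k$ with $|\lambda|=1$.
\item A plane is an embedding $\phi\colon\A\to\B$.
\end{itemize}
The line $[a,b]$ is incident with the points orthogonal to $a$, and with the planes $\phi$ such that $\phi(a)=b$. All points are incident with all planes. Thus $\Gamma$ is connected, and the residue of a line is a complete bipartite graph with both parts nonempty.

A pair $(\alpha,\beta)$ in $G:=\Aut_k\A\times\Aut_k\B$ acts as an automorphism of $\Gamma$ by
\begin{equation}\label{eq:action}
p\mapsto\alpha(p),\qquad [a,b]\mapsto[\alpha(a),\beta(b)],\qquad \phi\mapsto\beta\phi\alpha^{-1}.
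\end{equation}

\subsection{$\Gamma$ is a homogeneous compact geometry of type $\mathsf{C}_3$}

Two lines are \emph{coplanar} if some plane is incident with both.

\begin{lemma}\label{lem:coplanar}
Coplanarity of $[a,b]$ and $[c,d]$ is equivalent to $(a|c)=(b|d)$.
\end{lemma}
\begin{proof}
The equation says that $a\mapsto b$, $c\mapsto d$ defines a linear isometry on $\<a,c\>$. Apply Proposition~\ref{prop:extend}.
\end{proof}

\begin{prop}\label{prop:c3}
$\Gamma$ is a compact geometry of type $\mathsf{C}_3$ with connected panels. The compact group $G$ acts continuously on it, and transitively on its chambers.
\end{prop}
\begin{proof}
The residue of a plane is the projective plane of $A$. For a point $p$, give $p^\perp\oplus B$ the form $((a,b),(c,d))\mapsto(a|c)-(b|d)$, where $p^\perp$ is taken in $A$. This form is nondegenerate of Witt index two. Its isotropic one-dimensional subspaces are the lines through $p$. Its totally isotropic two-dimensional subspaces are the graphs of the linear isometries of $p^\perp$ into $B$, and correspond to the planes by Proposition~\ref{prop:extend}. Hence the residue of $p$ is a classical generalized quadrangle, see~\cite[Section~2.3]{VM98}.

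The points form a projective plane, the lines a quotient of a product of spheres by a compact group, and the planes the space of orthonormal pairs in $B$. These spaces are compact Hausdorff, incidence is closed, and the action~\eqref{eq:action} is continuous. A panel is a projective line over $k$ or the unit sphere of a hyperplane of $B$, so it is infinite and connected. Finally, a chamber $\{p,[a,\phi(a)],\phi\}$ is given by the orthogonal pair $(p,\<a\>)$ and the plane $\phi$. The first factor of $G$ is transitive on such pairs, and the second fixes them and is transitive on planes.
\end{proof}

\subsection{The case $\B=\HH$}

The first of the three geometries is not exceptional, see~\cite{Ree85} and~\cite[Section~4.4]{SS17}. We record this for completeness and do not use it later.

\begin{prop}
The geometry $\Gamma(\R,\HH,\HH)$ is properly covered by a building.
\end{prop}
\begin{proof}
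Let $\Delta$ be the building of the quadratic form $|u|^2-|v|^2$ on $A\oplus\HH$. Its vertices are the graphs of the linear isometries $f$ of nonzero subspaces $U\subseteq A$ into $\HH$. The unit quaternions act freely on them by $f\mapsto sf$. A linear isometry of $A$ into $\HH$ extends uniquely to an element of $\SO(4)$, so it is uniquely of the form $s\phi$ with $|s|=1$ and $\phi\in\Aut_\R\HH$.

Send $s\phi|_U$ to $U$, to $[a,\phi(a)]$ or to $\phi$, according as $\dim U=1$, $U=a^\perp$ or $U=A$. This is a well-defined map onto $\Gamma$ whose fibres are the orbits. Only the case $U=a^\perp$ needs checking. Choose an orthonormal basis $u,u'$ of $U$ with $u^{-1}u'=a$. The orbit of $f=s\phi|_U$ determines, and is determined by, $f(u)^{-1}f(u')=\phi(a)$.

Flags map to flags, and each flag of $\Gamma$ lifts through any prescribed lift of one of its vertices. If $f$ and $sf$ have a common neighbour, they agree on a nonzero vector, so $s=1$. Hence residues are mapped isomorphically.
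\end{proof}

\section{The full automorphism group of $\Gamma$}\label{sec:auto}

\subsection{Statement of the result}

A pair $(\alpha,\beta)\in G$ acts trivially exactly when $\alpha|_A$ and $\beta|_B$ are the same scalar $\zeta\in k$, and then $\zeta^3=1$. So the kernel of the action is trivial for $k=\R$ and is a group $C_3$ of order three for $k=\C$.

For $k=\C$, let $\sigma$ be the automorphism $x+yi\mapsto x-yi$ ($x,y\in\HH$) of $\OO$. It conjugates the coordinates of $W$. The pair $(\sigma,\sigma)$ acts on $\Gamma$ by~\eqref{eq:action}, as an involution which normalizes the image of $G$ and does not lie in it. We call the automorphisms generated by $G$, together with $(\sigma,\sigma)$ if $k=\C$, \emph{standard}.

\begin{theorem}[\cite{SS17}]\label{thm:auto}
Every automorphism of $\Gamma$ is standard. In the three cases $\Aut(\Gamma)$ is therefore, respectively,
\[
\SO(3)\times\SO(3),\qquad \SO(3)\times\mathsf{G}_2,\qquad ((\SU(3)\times\SU(3))/C_3)\rtimes C_2.
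\]
\end{theorem}

As in~\cite{SS17}, we treat first the action on points and then its kernel. Both steps use Uhlhorn's theorem~\cite{Uhl63}: \emph{in an inner product space over $k$ of finite dimension at least three, a permutation of the one-dimensional subspaces which preserves orthogonality in both directions is induced by a linear or conjugate-linear isometry.} For $k=\R$ this is immediate from the fundamental theorem of projective geometry.

\subsection{The action on points}

For a unit vector $a\in A$, let $K_a$ be the set of all lines $[a,b]$. These are the lines whose points are those of $a^\perp$, so every automorphism permutes the sets $K_a$.

\begin{lemma}\label{lem:image}
Every automorphism $g$ of $\Gamma$ agrees on points with a standard one.
\end{lemma}
\begin{proof}
We claim that $a\perp c$ if and only if any two lines of $K_a$ are coplanar with a common line of $K_c$. If $a\perp c$, then $[a,b]$ and $[a,b']$ are coplanar with $[c,d]$ for any unit vector $d\perp b,b'$. Conversely, if $[a,b]$ and $[a,-b]$ are coplanar with $[c,d]$, then $(a|c)=(b|d)=-(b|d)$, so $a\perp c$.

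Hence the permutation $\<a\>\mapsto\<a'\>$ defined by $g(K_a)=K_{a'}$ preserves orthogonality in both directions. It is thus induced by an isometry, which we can rescale to lie in $\SO(3)$, $\SU(3)$ or $\SU(3)\sigma$. After composition with a standard automorphism, $g$ stabilizes every $K_a$. It then fixes every point, since a point is an intersection $a^\perp\cap c^\perp$.
\end{proof}

\subsection{The kernel}

The next lemma completes the proof of Theorem~\ref{thm:auto}.

\begin{lemma}
An automorphism $g$ which fixes all points is induced by an element of $\Aut_k\B$.
\end{lemma}
\begin{proof}
Write $g[a,b]=[a,g_a(b)]$, where $g_a$ permutes the unit vectors of $B$. For $a\perp c$, Lemma~\ref{lem:coplanar} gives
\begin{equation}\label{eq:perp}
b\perp d\iff g_a(b)\perp g_c(d).
\end{equation}
So $g_a(b)^\perp$ is determined by $c$ and $\<b\>$. Any two choices of $a$ admit a common $c$, so $\<g_a(b)\>$ depends only on $\<b\>$. The map $\<b\>\mapsto\<g_a(b)\>$ is surjective. By~\eqref{eq:perp} it preserves orthogonality in both directions, and hence is also injective. It is therefore induced by a linear or conjugate-linear isometry $\beta$ of $B$.

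For a plane $\phi$ we have $g(\phi)(a)=g_a(\phi(a))\in\<\beta\phi(a)\>$ for all unit vectors $a\in A$. Two injective semilinear maps on $A$ which induce the same map on points are proportional. Hence $\beta$ is linear, and there is a scalar $\varepsilon_\phi$ with
\[
g_a(b)=\beta(b)\varepsilon_\phi\quad\text{for all lines $[a,b]$ of $\phi$.}
\]
Planes with a common line have the same scalar. The residue of a point is connected and contains all planes, so $\varepsilon_\phi$ is constant and we may absorb it into $\beta$. Extend $\beta$ linearly to $\B$ by the identity on $k$. Then $g[a,b]=[a,\beta(b)]$, and $g(\phi)=\beta\phi$ is an embedding for every embedding $\phi$. Any two elements of $\B$ lie in the image of an embedding by Proposition~\ref{prop:extend}, so $\beta$ is multiplicative.
\end{proof}

\section{Simple connectedness of $\Gamma$}\label{sec:simple}

From now on $\B=\OO$.

\begin{theorem}[\cite{SS17}]\label{thm:main}
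The geometries $\Gamma(\R,\HH,\OO)$ and $\Gamma(\C,\OO,\OO)$ are simply connected.
\end{theorem}

\paragraph{Outline of proof. --} It suffices to contract the closed paths through two orthogonal points and two planes. We exhibit a family of such paths which all have the same class $\kappa$. One of them is homotopic to the product of two others, so $\kappa=1$. The group $G$ does the rest.

\subsection{Reducing edge paths to quadrangles}

A \emph{quadrangle} is an edge path $(p,\phi,q,\psi,p)$, where $p$ and $q$ are orthogonal points and $\phi$ and $\psi$ are planes.

\begin{lemma}\label{lem:reduce}
If all quadrangles are contractible, then $\Gamma$ is simply connected.
\end{lemma}
\begin{proof}
The hypothesis says that $(\phi,p,\psi)\sim(\phi,q,\psi)$ whenever $p\perp q$. Any two points are orthogonal to a common point, so this holds for all $p$ and $q$.

Take a closed edge path at a plane. The residue of a line $L$ is connected, so each subpath $(u,L,v)$ can be replaced by a path in that residue. This leaves a path $(\phi_0,p_1,\phi_1,\dots,p_n,\phi_0)$ of planes and points. By the first paragraph we may replace all the $p_j$ by a single point, and the resulting path is contractible by cancelling subpaths $(u,v,u)$.
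\end{proof}

We shall deform quadrangles in two ways. First, if $a\in A$ is a unit vector orthogonal to $p$ and $q$, then the path $(p,[a,\phi(a)],q)$ lies in the residue of $\phi$, and likewise for $\psi$. Hence
\begin{equation}\label{eq:lines}
(p,\phi,q,\psi,p)\sim(p,[a,\phi(a)],q,[a,\psi(a)],p).
\end{equation}
Second, if a line $N$ is incident with $\phi$, $\psi$, $q$ and $q'$, then
\begin{equation}\label{eq:slide}
(\phi,q,\psi)\sim(\phi,N,\psi)\sim(\phi,q',\psi).
\end{equation}

\subsection{A family of homotopic quadrangles}

Every $g\in\SU(3)=\Aut_\C\OO$ restricts to an embedding $\A\to\OO$, both for $k=\C$ and for $k=\R$. We denote this plane by $\phi_g$. Fix the point $p=\<e_1\>$, and define $t\in\SU(3)$ by
\[
t(e_1)=e_1,\qquad t(e_2)=e_2i,\qquad t(e_3)=-e_3i.
\]

\begin{lemma}\label{lem:kappa}
The quadrangles $(p,\phi_g,q,\phi_{gt},p)$, with $g\in\SU(3)$ and $q\perp p$, all have the same class $\kappa\in\pi_1(\Gamma,p)$.
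\end{lemma}
\begin{proof}
The planes $\phi_g$ and $\phi_{gt}$ share the line $[e_1,g(e_1)]$, which is incident with every $q\perp p$. By~\eqref{eq:slide} the class of the quadrangle does not depend on $q$. Call it $\kappa(g)$. Taking $q=\<e_3\>$ and then $q=\<e_2\>$ in~\eqref{eq:lines}, we see that $\kappa(g)$ is represented by each of the paths
\begin{gather*}
\bigl(p,\ [e_2,g(e_2)],\ \<e_3\>,\ [e_2,g(e_2)i],\ p\bigr),\\
\bigl(p,\ [e_3,g(e_3)],\ \<e_2\>,\ [e_3,-g(e_3)i],\ p\bigr).
\end{gather*}
So $\kappa(g)$ is determined by $g(e_2)$ alone, and also by $g(e_3)$ alone.

Given $g,h\in\SU(3)$, choose a unit vector $w\in W$ which is $\C$-orthogonal to $g(e_2)$ and $h(e_2)$. There are $g',h'\in\SU(3)$ which map $(e_2,e_3)$ to $(g(e_2),w)$ and to $(h(e_2),w)$, respectively. Then $\kappa(g)=\kappa(g')=\kappa(h')=\kappa(h)$.
\end{proof}

\subsection{Contracting the quadrangles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
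Put $q=\<e_2-e_3\>$ and $a=(e_2+e_3)/\sqrt2$, so that $p$, $q$ and $\<a\>$ are mutually orthogonal. For unit vectors $b,c\in B$, let $\delta(b,c)\in\pi_1(\Gamma,p)$ be the class of $(p,[a,b],q,[a,c],p)$. Cancelling the subpath $(q,[a,c],p,[a,c],q)$ gives
\begin{equation}\label{eq:product}
\delta(b,c)\,\delta(c,d)=\delta(b,d).
\end{equation}

The vectors $a$ and $t(a)=(e_2-e_3)i/\sqrt2$ form a $\C$-orthonormal pair in $W$. So for $r\neq s$ there is a $g\in\SU(3)$ with $g(a)=e_r$ and $gt(a)=e_s$. By~\eqref{eq:lines} and Lemma~\ref{lem:kappa} we get $\delta(e_r,e_s)=\kappa$. Therefore
\[
\kappa^2=\delta(e_1,e_2)\,\delta(e_2,e_3)=\delta(e_1,e_3)=\kappa,
\]
and so $\delta(e_1,e_2)=\kappa=1$.

The group $\Aut_k\B$ fixes $p$ and $q$ and is transitive on the orthonormal pairs of $B$. Hence $\delta(b,c)=1$ whenever $b\perp c$. Any two unit vectors of $B$ are orthogonal to a third, so~\eqref{eq:product} gives $\delta(b,d)=1$ for all $b$ and $d$. By~\eqref{eq:lines}, every quadrangle through $p$ and $q$ is contractible. Since $\Aut_k\A$ is transitive on the ordered pairs of orthogonal points, all quadrangles are contractible, and Lemma~\ref{lem:reduce} applies.
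\end{proof}

It remains to identify the models. The classification in~\cite[Theorem~A]{KL14}, as corrected in~\cite{KL19}, gives the following. \emph{Up to isomorphism, exactly two compact geometries of type $\mathsf{C}_3$ with connected panels admit a continuous chamber-transitive action of a compact group and are not covered by a building.} These are the exceptional geometries.

\begin{cor}
The exceptional geometries are $\Gamma(\R,\HH,\OO)$ and $\Gamma(\C,\OO,\OO)$. In particular, both are simply connected.
\end{cor}
\begin{proof}
Neither model is a building, because two distinct points lie on more than one line. Being simply connected, neither is covered by a building. So both are exceptional by Proposition~\ref{prop:c3}. They are not isomorphic, since their planes have real and complex projective planes, respectively, as residues.
\end{proof}

\end{document}
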